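\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Sharp Reconstruction Thresholds of Random Graph Matching\\ with Arbitrary Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the hidden vertex correspondence between two correlated random graphs can be recovered when the correspondence has an arbitrary prior. This covers seeds, attributes, group structure, further network layers, and any other side information independent of the edge weights. The answer is given by one maximization over vertex sets, in which a set earns the log-likelihood ratio of the edges it spans and pays the prior surprisal of its labels. For every prior, and every edge distribution carrying $O(\log n)$ information per vertex, this maximization gives the log-posterior probability of the true matching on all vertex sets simultaneously, up to an error $O(n\log\log n)$. We deduce the optimal overlap in the Gaussian and dense \ER{} models. In the sparse \ER{} model we obtain the sharp threshold for partial recovery and the optimal fraction recoverable up to lists of size $n^{o(1)}$.

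The proof uses no second-moment computation and no enumeration of cycle types. It rests on a combinatorial fact: for any distribution on permutations, the quotient of two independent samples has few short nontrivial cycles with probability at least $(\log n)^{-O(n)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Graph matching asks for the correspondence between the vertices of two related networks. When the correspondence is uniformly random, the statistical limits are well understood. Wu, Xu and Yu \cite{WXY22} found a sharp all-or-nothing transition for Gaussian and dense \ER{} graphs, and Ding and Du \cite{DD23} found the sharp threshold for sparse ones. In applications, however, one rarely has only the two graphs. Some users are already identified, others have profiles, and the same people appear in other data sets. Each kind of side information has so far needed its own analysis. This paper treats all of them at once.

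Let $\pi$ be drawn from a known distribution $\mu$ on the set $\calS_n$ of permutations of $[n]$. We observe two weighted graphs $A=(A_e)$ and $B=(B_e)$, indexed by the pairs $e\in\binom{[n]}{2}$. Writing $X_e\triangleq A_{\pi(e)}$, the pairs $(X_e,B_e)$ are i.i.d.\ with law $P$ and independent of $\pi$. Both $\mu$ and $P$ may depend on $n$. The two standard examples are as follows.
\begin{itemize}
\item (Gaussian model): $X_e$ and $B_e$ are jointly normal, with mean zero, unit variance and correlation $\rho$.
\item (\ER{} model): each pair is an edge of a parent graph with probability $p$, and $X$ and $B$ each keep a parent edge independently with probability $s$. We write $q\triangleq ps$.
\end{itemize}
We assume nothing about $\mu$, and all error terms are uniform in $\mu$. Hence, if side information $Y$ is observed and the pairs $(X_e,B_e)$ are independent of $(\pi,Y)$, our results apply with $\mu$ equal to the law of $\pi$ given $Y$.

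\begin{definition}
The \emph{overlap} of an estimator $\hat\pi$ is the fraction of vertices $i$ with $\hat\pi(i)=\pi(i)$. The estimator achieves \emph{partial recovery} if its overlap exceeds some positive constant with probability $1-o(1)$. A \emph{list estimator of size $\Lambda$} outputs at most $\Lambda$ candidates for each $\pi(i)$. Its \emph{coverage} is the fraction of vertices $i$ whose list contains $\pi(i)$. Estimators may be randomized.
\end{definition}

\subsection{Main results}

Let $Q$ be the product of the marginals of $P$. Assume $P\ll Q$, and put $L\triangleq dP/dQ$, $\ell\triangleq\log L$ and $\ell_e\triangleq\ell(X_e,B_e)$. Our only other assumption on $P$ is that, for a constant $K$,
\begin{equation}\label{eq:assume}
\E_P\left[\exp\left(\ell/\log n\right)\right]\le \exp(K/n).
\end{equation}
In words, the R\'enyi divergence of order $1+1/\log n$ between $P$ and $Q$ is at most $K\log n/n$. Each vertex then receives $O(\log n)$ information, which is the scale at which the thresholds occur.

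For $U\subset[n]$, let $\pi_U$ be the restriction of $\pi$ to $U$. For a partial map $x$, let $\mu(x)$ and $\nu(x)$ be the prior and the posterior probability that $\pi$ extends $x$. Define the \emph{score}
\begin{equation}\label{eq:score}
\Psi(U)\triangleq\sum_{e\subset U}\ell_e-h(U),\qquad\text{where}\quad h(U)\triangleq\log\frac1{\mu(\pi_U)} .
\end{equation}
The first term is the evidence that the graphs provide on $U$. The second is the surprisal of the true labels of $U$.

\begin{theorem}[Posterior distribution]\label{thm:main}
Assume \eqref{eq:assume}. There is a constant $C=C(K)$ such that for all large $n$ and every prior $\mu$, with probability at least $1-e^{-n/\log n}$, simultaneously for all $V\subset[n]$,
\[
\left|\log\nu(\pi_V)-\Big(\max_{U\supset V}\Psi(U)-\max_{U}\Psi(U)\Big)\right|\le Cn\log\log n .
\]
\end{theorem}

Thus the labels of $V$ are determined up to $n^{o(n)}$ possibilities exactly when $V$ lies inside a near-maximizer of the score. Theorem~\ref{thm:main} does not require weak correlation. For instance, it covers graphs of constant average degree with any $s\le1$.

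To break near-ties in favor of larger sets, we fix throughout a sequence $\gamma=\gamma_n$ with
\[
\gamma\to0,\qquad \gamma\log n/\log\log n\to\infty .
\]
A \emph{seed} is a revealed value $\pi(i)$. We write $o_P(1)$ for a term tending to zero in probability.

\begin{theorem}[General edge distributions]\label{thm:general}
Assume \eqref{eq:assume}, and let $U_\gamma$ maximize $\Psi(U)+\gamma|U|\log n$. Given $\lceil\gamma^{1/3}n\rceil$ uniformly random seeds, some list estimator of size $n^{\gamma^{1/3}}$ has coverage at least $|U_\gamma|/n-o_P(1)$.

Conversely, given any $o(\gamma n)$ seeds, every list estimator of size $n^{o(\gamma)}$ has coverage at most $|U_\gamma|/n+o_P(1)$.
\end{theorem}

Since $\gamma$ may vanish arbitrarily slowly, this identifies what can be recovered with lists of size $n^{o(1)}$ and a vanishing fraction of seeds. In the two standard models no seeds are needed, and in the dense regime no lists are needed either.

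\begin{theorem}[Gaussian model and dense \ER{} graphs]\label{thm:dense}
Fix $0<\epsilon<\beta$. Consider either
\begin{itemize}
\item the Gaussian model with $n\rho^2=4\beta\log n$; or
\item the \ER{} model with $p=n^{-o(1)}$ bounded away from $1$ and $nps^2\left(\log\frac1p-1+p\right)=2\beta\log n$.
\end{itemize}
Let $u(b)\triangleq|U|/n$, where $U$ maximizes
\[
\psi_b(U)\triangleq b\,\frac{|U|^2}{n}\log n-h(U).
\]
For every prior, some estimator has overlap at least $u(\beta-\epsilon)-o_P(1)$. Conversely, every estimator has overlap at most $u(\beta+\epsilon)+o_P(1)$.
\end{theorem}

In the sparse regime the edges do not average out. The answer depends on the intersection graph $H\triangleq\{e:X_e=B_e=1\}$, which has law $\calG(n,ps^2)$ and is independent of $\pi$. For a graph $G$, let $e_G(U)$ be the number of its edges inside $U$, and let $U(G)$ maximize
\begin{equation}\label{eq:sparse-score}
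e_G(U)\log\frac1p-h(U)+\gamma|U|\log n .
\end{equation}

\begin{theorem}[Sparse \ER{} graphs]\label{thm:sparse}
Fix $\alpha,\epsilon\in(0,1)$ and $c>0$. Assume $p=n^{-\alpha+o(1)}$ and $nps^2=c$. Let $H^\epsilon$ be obtained from $H$ by deleting each edge independently with probability $\epsilon$. For every prior, the following hold.
\begin{enumerate}
\item[(a)] Some list estimator of size $n^{\sqrt\gamma}$ has coverage at least $|U(H^\epsilon)|/n-o_P(1)$, where the deletions are coupled with its internal randomness.
\item[(b)] If $|U(H^\epsilon)|\ge\delta n$ with probability $1-o(1)$ for a constant $\delta>0$, then partial recovery is possible.
\item[(c)] Conversely, every list estimator of size $n^{o(\gamma)}$ has coverage at most $|U(H)|/n+o_P(1)$. In particular, if $|U(H)|/n=o_P(1)$, then every estimator has overlap $o_P(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
\emph{No side information.} For the uniform prior, $h(U)=|U|\log n+O(n)$. Theorem~\ref{thm:dense} then maximizes $\beta u^2-u$ over $u\in[0,1]$, which gives the all-or-nothing transition at $\beta=1$ of \cite{WXY22}. Theorem~\ref{thm:sparse} maximizes $\alpha e_H(U)-|U|$ to leading order, which is the densest-subgraph criterion of \cite{DD23}.

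\emph{Attributes.} Suppose both vertex sets are split into corresponding cells, and vertex $i$ lies in a cell of size $n^{f(i/n)}$ with $f$ nondecreasing. Then $h(U)=\sum_{i\in U}f(i/n)\log n+O(n)$. The optimal overlap in Theorem~\ref{thm:dense} is the maximizer of $\beta u^2-\int_0^uf$, whenever it is unique. A fraction $a$ of seeds moves the jump to $\beta=1/(1+a)$. For $f(u)=u^2$ there is no jump at all: the optimal overlap is $\min\{2\beta,1\}$.

\emph{Households.} Suppose both vertex sets are split into groups of constant size $k$, and all we know is that $\pi$ maps groups to groups. Each $\pi(i)$ is still uniform, so this cannot be expressed by candidate lists or vertex attributes. Here $h(U)$ equals $\log n$ times the number of groups meeting $U$, up to $O(n)$. The dense threshold drops to $\beta=1/k$. The sparse criterion becomes the densest-subgraph criterion for $H$ with the groups contracted.
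\end{remark}

\begin{remark}[Inhomogeneous graphs]
The proof of Theorem~\ref{thm:main} does not use that the pairs $(X_e,B_e)$ are identically distributed. It applies unchanged if they are independent with laws $P_e$ satisfying \eqref{eq:assume}, provided the law of $A$ does not depend on $\pi$. This includes block models and Chung--Lu graphs with observed vertex types.
\end{remark}

Our results have three limitations. The estimators are not efficient, and we make no progress on the conjectured computational gap. The error in Theorem~\ref{thm:main} is too coarse to decide exact recovery, or to resolve a bounded ambiguity per vertex. Finally, for general $P$ we do not know whether the seeds in Theorem~\ref{thm:general} can be removed.

\subsection{Comparisons to prior work}

\paragraph{Uniform prior.}
The dense thresholds are due to \cite{WXY22}. In the sparse regime, Ganassali, Massouli\'e and Lelarge \cite{GML21} proved impossibility at constant degree when the intersection graph is subcritical. Ding and Du \cite{DD23} located the threshold for $p=n^{-\alpha+o(1)}$, and Du \cite{Du25} described the optimal overlap through balanced loads. For the uniform prior, Du's conclusion is stronger than Theorem~\ref{thm:sparse}(a), since it needs no lists. Some slack is unavoidable for general priors: if $\mu$ swaps known pairs of vertices at random, the pairs that are isolated in $H$ cannot be resolved. Extensions to inhomogeneous graphs \cite{RS23,Vas26}, partially overlapping graphs \cite{HSY24} and several graphs \cite{VM25} keep the uniform prior.

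\paragraph{Side information.}
Earlier work treats one form of side information at a time. It includes seeds \cite{MX20}, community labels \cite{OGE16}, candidate sets \cite{SSGE21}, binary attributes \cite{ZWWW24} and Gaussian features \cite{YC24,HTY26,YG26}. Most of it concerns exact or almost exact recovery. The closest result is that of Yarandi and Ganassali \cite{YG26}, who found the sharp partial recovery threshold for Gaussian graphs with i.i.d.\ high-dimensional Gaussian features. Their threshold has the form given by a constant profile $f$ in our first attribute example. To our knowledge, no sharp result was known for a general prior in any regime.

\paragraph{Related formulas.}
Maximizing over sub-structures is familiar from the Slepian--Wolf theorem \cite{SW73}, from planted subgraph recovery \cite{MNSSZ23,LPRZ25}, and from \cite{Du25}. The difficulty specific to graph matching is that all candidate matchings reuse the same entries of $A$.

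\subsection{Proof techniques}

\subsubsection{The obstacle: short cycles}

Let $\tau$ be a candidate matching and $\sigma=\pi^{-1}\tau$. As in \cite{WXY22}, the likelihood ratio of $\tau$ factorizes over the orbits of $\sigma$ on pairs. If one factor is removed from an orbit, the rest has mean exactly one. Long orbits are therefore harmless. Short orbits are not, and they can inflate the mean by a factor $e^{\Omega(n^2)}$. For the uniform prior, one compensates by counting: few permutations have many short cycles. For a general prior this fails. If $\mu$ is uniform on an elementary abelian $2$-group, then $\sigma^2$ is always the identity.

\subsubsection{Short cycles force low entropy}

We show that such behavior disappears after conditioning on an event of probability $(\log n)^{-O(n)}$. First we condition on a partial map that makes the distribution \emph{spread}. This step is standard in the study of sunflowers \cite{ALWZ21,KZ24} and in communication complexity \cite{GLMWZ16}. Then we prove that the quotient of two independent spread permutations has few short cycles. Results of this type were known for uniform and conjugation-invariant permutations \cite{Nic94,KM22}, whereas our lemma assumes no symmetry.

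We apply this fact to the \emph{posterior} rather than the prior. The truth is itself a posterior sample, so the posterior mass can be bounded using only candidates that form few short cycles with it. A first-moment bound handles those candidates. The matching lower bound is a change of measure, in the spirit of the planting trick \cite{AC08}.

\subsubsection{From entropy to recovery}

Impossibility follows quickly from Theorem~\ref{thm:main}. For possibility, we hold out a small fraction of $B$. The remaining data leave $n^{o(n)}$ candidates for the labels of the maximizing set, and the held-out data choose among them. In the sparse regime this choice is analyzed by the chain rule, as in the area theorem \cite{MMU08,WXY22} and the pinning lemma \cite{Mon08}.

\section{Characterization of the Posterior}

Given $\pi=\tau$, the pair $(A,B)$ has density $\prod_eL(A_{\tau(e)},B_e)$ with respect to the product measure $Q^{\otimes}$, under which all entries are independent. Define
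\[
w(\tau)\triangleq\mu(\tau)\prod_eL(A_{\tau(e)},B_e),\qquad Z(x)\triangleq\sum_{\tau\text{ extends }x}w(\tau),
\]
so that $\nu(x)=Z(x)/Z(\emptyset)$. Throughout, $n$ is large enough.

\begin{proposition}\label{prop:lower}
With probability at least $1-e^{-n}$, $\log Z(\pi_U)\ge\Psi(U)-2n$ for all $U\subset[n]$.
\end{proposition}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:assume}. With probability at least $1-2e^{-2n/\log n}$, for all $V\subset[n]$,
\[
\log Z(\pi_V)\le\max_{U\supset V}\Psi(U)+12n\log\log n+O(n).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $U\supset V$, then $Z(\pi_V)\ge Z(\pi_U)$. The two propositions therefore give
\[
\log Z(\pi_V)=\max_{U\supset V}\Psi(U)+O(n\log\log n)
\]
for all $V$. Subtract the case $V=\emptyset$.
\end{proof}

The main input to Proposition~\ref{prop:upper} is purely combinatorial. Put
\[
m\triangleq\lfloor\log n\rfloor,\qquad\kappa\triangleq(\log n)^6 .
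\]
Call a pair $(\tau,\tau')$ of permutations \emph{good} if at most $n/\log^2n$ vertices lie on cycles of $\tau^{-1}\tau'$ with length between $2$ and $m$. Fixed points are not counted.

\begin{proposition}\label{prop:good}
For every finite measure $\omega$ on $\calS_n$,
\[
\sum_{(\tau,\tau')\text{ good}}\omega(\tau)\,\omega(\tau')\ge\tfrac12\,\kappa^{-2n}\,\omega(\calS_n)^2 .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:lower}}

Fix $U$. The joint density of $(\pi_U,A,B)$ at $\pi_U=x$ is $Z(x)$. Hence
\[
\E\left[\frac{e^{\Psi(U)}}{Z(\pi_U)}\right]\le\sum_x\mu(x)\,\E_{Q^\otimes}\Big[\prod_{e\subset U}L(A_{x(e)},B_e)\Big]=1 .
\]
By Markov's inequality and a union bound over $U$, the failure probability is at most $2^ne^{-2n}\le e^{-n}$. \qed

\subsection{Proof of Proposition~\ref{prop:good}}

We view a bijection as a set of pairs. For a partial matching $M$, write $\omega(M)$ for the mass of the bijections containing $M$. A probability measure $\omega$ is \emph{$\kappa$-spread} if $\omega(M)\le\kappa^{-|M|}$ for all $M$.

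\begin{lemma}\label{lem:spread}
Let $\omega$ be a $\kappa$-spread distribution on the bijections between two sets of size at most $n$. Let $\tau,\tau'$ be independent samples from $\omega$. Then each vertex lies on a cycle of $\tau^{-1}\tau'$ of length at most $m$ with probability $O(\log^{-3}n)$.
\end{lemma}

\begin{proof}
Put $\theta\triangleq2e/\kappa$ and $k\triangleq\lceil2m\log n\rceil+1$.

\medskip\noindent\textbf{Step 1: conditioning creates few likely pairs.}
Let $M$ satisfy $\omega(M)\ge n^{-2m}$. Call a pair outside $M$ \emph{$M$-heavy} if its probability under $\omega(\cdot\mid M)$ is at least $\theta$. Let $N$ be the number of $M$-heavy pairs, and let $y$ be the sum of their conditional probabilities, so that $N\le y/\theta$. We claim that
\begin{equation}\label{eq:heavy}
y<2k .
\end{equation}
Suppose not. Let $Y$ be the number of $M$-heavy pairs in a sample from $\omega(\cdot\mid M)$, so that $\E Y=y$. Since $\binom Yk\ge(Y-k)_+^k/k!$, Jensen's inequality and the spread property give
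\[
\frac{(y/2)^k}{k!}\le\E\binom Yk\le\binom Nk\frac{\kappa^{-k}}{\omega(M)}\le\frac{(y/2e)^k}{k!}\,n^{2m}.
\]
Thus $e^k\le n^{2m}$, which contradicts the choice of $k$.

\medskip\noindent\textbf{Step 2: exploring a cycle.}
Starting from a vertex $i_0$, reveal in turn
\[
j_0=\tau'(i_0),\quad i_1=\tau^{-1}(j_0),\quad j_1=\tau'(i_1),\quad i_2=\tau^{-1}(j_1),\ \dots
\]
Stop on returning to $i_0$, or after $2m$ steps. Each step queries one of the two bijections at a vertex that its previously revealed pairs $M$ do not cover. Given the past, that bijection has law $\omega(\cdot\mid M)$.

Call a step \emph{rare} if its answer had conditional probability less than $n^{-2}$, and \emph{heavy} if its answer had conditional probability at least $\theta$. A step has at most $n$ possible answers, so a rare step occurs with probability at most $2m/n$. Until one occurs, the revealed pairs $M$ of either bijection satisfy $\omega(M)\ge n^{-2m}$.

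Steps $1$ and $2$ are not heavy, because $M=\emptyset$ and $\theta>1/\kappa$. Let $t\ge3$, and condition on an outcome of the first $t-2$ steps with no rare step. This fixes the set $M$ relevant to step $t$, since step $t-1$ queries the other bijection. The vertex $a$ queried at step $t$ is the answer to step $t-1$. For each $a$, the probability that step $t-1$ returns $a$ and is not heavy is less than $\theta$. So, by \eqref{eq:heavy}, step $t$ is the first heavy step with conditional probability at most
\[
\sum_a\theta\cdot\P\{\text{the pair at $a$ is $M$-heavy}\mid M\}=\theta y\le2k\theta .
\]
Finally, a given even step returns $i_0$ without being heavy with probability at most $\theta$. Altogether, the exploration returns to $i_0$ with probability at most
\[
\frac{2m}n+4mk\theta+m\theta=O(\log^{-3}n). \qedhere
\]
\end{proof}

To prove Proposition~\ref{prop:good}, normalize $\omega$ to have mass one, and choose $M$ maximizing $\kappa^{|M|}\omega(M)$. Comparing with $M=\emptyset$ gives $\omega(M)\ge\kappa^{-n}$. By maximality, $\omega(\cdot\mid M)$ is $\kappa$-spread on the vertices that $M$ does not cover.

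For two independent samples from $\omega(\cdot\mid M)$, the vertices in the domain of $M$ are fixed points of the quotient. By Lemma~\ref{lem:spread}, the expected number of other vertices on cycles of length at most $m$ is $O(n/\log^3n)$. By Markov's inequality, the pair is good with probability at least $1/2$. Multiplying by $\omega(M)^2$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

Write $\ell_e(\tau)\triangleq\ell(A_{\tau(e)},B_e)$ and $C_1\triangleq K+4$. Call $\tau$ \emph{regular} if
\begin{align}
\sum_{e\cap W\ne\emptyset}\ell_e(\tau)&\le C_1n&&\text{for all $W\subset[n]$ with }|W|\le n/\log^2n,\label{eq:R1}\\
\sum_{e\subset S,\ e\not\subset U}\ell_e(\tau)&\le C_1n\log n&&\text{for all }U\subset S\subset[n].\label{eq:R2}
\end{align}
This property depends only on $\tau$ and the observed graphs.

\medskip\noindent\textbf{Step 1: the truth is regular.}
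By \eqref{eq:assume} and the Chernoff bound, every fixed set $F$ of pairs satisfies
\[
\P\Big\{\sum_{e\in F}\ell_e\ge z\log n\Big\}\le\exp\left(K|F|/n-z\right).
\]
For \eqref{eq:R1}, take $z=C_1n/\log n$. There are at most $e^{2n/\log n}$ sets $W$, and each meets at most $n^2/\log^2n$ pairs. For \eqref{eq:R2}, take $z=C_1n$ and note that there are $3^n$ choices of $(U,S)$. Hence $\pi$ is regular except with probability $e^{-2n/\log n}+e^{-2n}$.

\medskip\noindent\textbf{Step 2: it suffices to count good partners of the truth.}
For $V\subset[n]$, define
\[
G_V(\tau)\triangleq\sum\left\{w(\tau'):\ \tau'\text{ is regular},\ \tau'_V=\tau_V,\ (\tau,\tau')\text{ is good}\right\}.
\]
For a partial map $x$ with domain $V$, let $\calB_x$ be the set of regular $\tau$ that extend $x$ and satisfy $G_V(\tau)<e^{-2n}\kappa^{-2n}Z(x)$. Proposition~\ref{prop:good}, applied to the restriction of $w$ to $\calB_x$, gives
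\[
\tfrac12\kappa^{-2n}w(\calB_x)^2\le\sum_{\tau\in\calB_x}w(\tau)G_V(\tau)\le w(\calB_x)\,e^{-2n}\kappa^{-2n}Z(x).
\]
So $w(\calB_x)\le2e^{-2n}Z(x)$. Summing over $x$, the posterior probability that $\pi\in\bigcup_x\calB_x$ is at most $2e^{-2n}$. Take a union bound over $V$. Except with probability $2^{n+1}e^{-2n}$, a regular $\pi$ satisfies
\begin{equation}\label{eq:reduce}
Z(\pi_V)\le e^{2n}\kappa^{2n}G_V(\pi)\qquad\text{for all }V .
\end{equation}

\medskip\noindent\textbf{Step 3: breaking the long orbits.}
Condition on $\pi$. Let $(\pi,\tau)$ be good, and put $\sigma=\pi^{-1}\tau$. Let $U$ be the set of fixed points of $\sigma$, and let $W$ be the set of vertices on its cycles of length between $2$ and $m$. Every pair lies inside $U$, meets $W$, or belongs to
\[
F\triangleq\{e:\ e\subset[n]\setminus W,\ e\not\subset U\},
\]
and these three cases are exclusive.

The set $F$ is invariant under $\sigma$, and each $e\in F$ has an endpoint on a cycle longer than $m$. If $\sigma^k(e)=e$ with $k\ge1$, then $\sigma^{2k}$ fixes that endpoint, so $2k>m$. Every orbit in $F$ therefore has more than $r\triangleq\lfloor m/2\rfloor$ pairs. Using only $\sigma$, partition $F$ into classes $F_1,\dots,F_r$, each meeting every orbit. Define
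\[
R_j(\tau)\triangleq\prod_{e\in F\setminus F_j}L(A_{\tau(e)},B_e)=\prod_{e\in F\setminus F_j}L(X_{\sigma(e)},B_e).
\]
We claim that
\begin{equation}\label{eq:meanone}
\E[R_j(\tau)\mid\pi]=1 .
\end{equation}
Indeed, $F\setminus F_j$ splits into runs $e_1,\dots,e_k$ with $e_{t+1}=\sigma(e_t)$ and $e_{k+1}\in F_j$. The variable $B_{e_{k+1}}$ does not occur in $R_j(\tau)$, so $X_{e_{k+1}}$ is independent of all other variables that do. Since $\E[L(X,b)]=1$ for almost every $b$, integrating out $X_{e_{k+1}}$ removes the factor $L(X_{e_{k+1}},B_{e_k})$. Now $B_{e_k}$ no longer occurs, and we can repeat. This proves \eqref{eq:meanone}.

Suppose in addition that $\tau$ is regular and $w(\tau)>0$. By \eqref{eq:R1}, the pairs meeting $W$ contribute at most $C_1n$ to its log-likelihood ratio. By \eqref{eq:R2}, some class satisfies
\[
\sum_{e\in F_j}\ell_e(\tau)\le\frac{C_1n\log n}{r}\le3C_1n .
\]
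Inside $U$ we have $\ell_e(\tau)=\ell_e$. Hence
\begin{equation}\label{eq:pointwise}
w(\tau)\le\exp\Big(\sum_{e\subset U}\ell_e+4C_1n\Big)\,\mu(\tau)\sum_{j=1}^rR_j(\tau).
\end{equation}

\medskip\noindent\textbf{Step 4: the first moment.}
Let $T_U$ be the sum of $\mu(\tau)\sum_jR_j(\tau)$ over all $\tau$ such that $(\pi,\tau)$ is good and $\tau$ agrees with $\pi$ exactly on $U$. By \eqref{eq:meanone}, $\E[T_U\mid\pi]\le r\mu(\pi_U)$. So, except with probability $r2^ne^{-2n}$, we have $T_U\le e^{2n}\mu(\pi_U)$ for all $U$. Then \eqref{eq:pointwise} yields
\[
G_V(\pi)\le e^{(4C_1+2)n}\sum_{U\supset V}e^{\Psi(U)} .
\]
Combining this with \eqref{eq:reduce} and $\log\kappa=6\log\log n$ completes the proof. \qed

\section{Impossibility of Recovery}

All three converses follow from one consequence of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:converse}
Assume \eqref{eq:assume}. Let $\calL$ be a family of at most $e^b$ partial maps, computed from $(A,B)$ and independent randomness. With probability $1-o(1)$, every $V$ with $\pi_V\in\calL$ is contained in a set $U$ such that
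\[
\Psi(U)\ge\max\Psi-b-O(n\log\log n).
\]
\end{proposition}

\begin{proof}
The posterior probability that $\pi$ extends some $x\in\calL$ with $\nu(x)<e^{-b-n}$ is at most $e^{-n}$. Outside this event, $\pi_V\in\calL$ implies $\log\nu(\pi_V)\ge-b-n$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of the negative parts of Theorems~\ref{thm:general} and~\ref{thm:sparse}]
Let $V$ be the set of vertices covered by a list estimator of size $\Lambda=n^{o(\gamma)}$. There are $\exp(o(\gamma n\log n))$ possibilities for the seeds and their locations. For each of them, at most $(\Lambda+1)^n$ partial maps are consistent with the lists. So Proposition~\ref{prop:converse} applies with $b=o(\gamma n\log n)$. It gives $U\supset V$ with $\Psi(U)\ge\max\Psi-o(\gamma n\log n)$. By the definition of $U_\gamma$,
\[
\gamma\,(|U|-|U_\gamma|)\log n\le\Psi(U_\gamma)-\Psi(U)\le o(\gamma n\log n).
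\]
Thus $|V|\le|U_\gamma|+o(n)$.

In the sparse model, Lemma~\ref{lem:sparse} in the appendix shows that \eqref{eq:assume} holds and that
\[
\Psi(U)=e_H(U)\log\frac1p-h(U)+O(n)
\]
uniformly in $U$. The same argument therefore applies with $U(H)$ in place of $U_\gamma$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:dense}]
By Lemma~\ref{lem:dense} in the appendix, \eqref{eq:assume} holds and $\Psi=\psi_\beta+o(n\log n)$ uniformly. Let $V$ be the set where $\hat\pi$ is correct, and let $\calL$ consist of the $2^n$ restrictions of $\hat\pi$. Proposition~\ref{prop:converse} gives $U\supset V$ with $\psi_\beta(U)\ge\max\psi_\beta-o(n\log n)$. If $U^+$ maximizes $\psi_{\beta+\epsilon}$, then
\[
\epsilon\,\frac{|U|^2-|U^+|^2}{n}\log n\le\psi_\beta(U^+)-\psi_\beta(U)\le o(n\log n).
\]
Hence $|V|\le|U^+|+o(n)$.
\end{proof}

\section{Possibility of Recovery}

We first restate Theorem~\ref{thm:main} as a bound on entropy, denoted by $\mathsf H$. A partial map is understood to specify its domain.

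\begin{lemma}\label{lem:entropy}
Assume \eqref{eq:assume}. Let $U$ be a function of $(\pi,A,B)$ such that $\Psi(U)\ge\max\Psi-2\gamma n\log n$ with probability at least $1-1/n$. Then
\[
\mathsf H(\pi_U\mid A,B)\le3\gamma n\log n .
\]
\end{lemma}

\begin{proof}
Let $b=2\gamma n\log n+Cn\log\log n$. By Theorem~\ref{thm:main}, $\pi_U$ belongs to $\{x:\nu(x)\ge e^{-b}\}$ with probability at least $1-2/n$. This family is determined by $(A,B)$. It has at most $e^b$ members with each domain, hence at most $2^ne^b$ members. There are at most $(n+1)^n$ partial maps in all, so the entropy is at most $b+O(n)$.
\end{proof}

For Theorems~\ref{thm:dense} and~\ref{thm:sparse} we use a \emph{held-out set} $R$, which contains each pair independently with a constant probability. The \emph{training data} consist of $A$ and of $B$ with its entries in $R$ replaced by an erasure symbol. They form an instance of our model in which $\ell=0$ on erased pairs. In particular, they satisfy \eqref{eq:assume} whenever $P$ does.

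\subsection{Proof of the positive part of Theorem~\ref{thm:general}}

Let $U=U_\gamma$, which satisfies the hypothesis of Lemma~\ref{lem:entropy}. Let $v_1,\dots,v_k$ be independent uniform vertices, where $k=\lceil\gamma^{1/3}n\rceil$. Let $D_t$ consist of $(A,B)$ and the first $t$ seeds $(v_i,\pi(v_i))$, and let $\nu_t$ be the posterior given $D_t$. By the chain rule, there is a deterministic $t<k$ with
\[
I\big(\pi_U;\pi(v_{t+1})\mid D_t,v_{t+1}\big)\le\frac{3\gamma n\log n}{k}\le3\gamma^{2/3}\log n .
\]
This mutual information is the mean of a nonnegative Kullback--Leibler divergence. When $v=v_{t+1}$ lies in $U$, the value $\pi(v)$ is determined by $\pi_U$, and the divergence equals $-\log\nu_t(v\mapsto\pi(v))$. Therefore
\[
\P\left\{v\in U,\ \nu_t(v\mapsto\pi(v))<n^{-\gamma^{1/3}}\right\}\le3\gamma^{1/3}.
\]
The lists $\{j:\nu_t(i\mapsto j)\ge n^{-\gamma^{1/3}}\}$ have the required size, and they miss $o(n)$ vertices of $U$ in expectation. \qed

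\subsection{Proof of the positive part of Theorem~\ref{thm:dense}}

Hold out each pair with probability $\epsilon/\beta$, and let $U^-$ maximize $\psi_{\beta-\epsilon}$. By Lemma~\ref{lem:dense}, the score of the training data equals $\psi_{\beta-\epsilon}+o(n\log n)$ uniformly. Apply Theorem~\ref{thm:main} to the training data. For a suitable sequence $\delta_n\to0$, with high probability $\pi_{U^-}$ belongs to
\[
\calL\triangleq\left\{x:\ \text{the training posterior of $x$ is at least }e^{-\delta_nn\log n}\right\}.
\]
Note that $\log|\calL|=o(n\log n)$. The estimator is any permutation extending a maximizer over $x\in\calL$ of
\[
T(x)\triangleq\sum_{e\in R,\ e\subset\mathrm{dom}(x)}\ell(A_{x(e)},B_e).
\]

Let $F(x)$ be the set on which $x$ agrees with $\pi$. We split $T(x)$ into three sums and bound each uniformly over $\calL$.
\begin{itemize}
\item \emph{Pairs inside $F(x)$.} By Lemma~\ref{lem:dense}, they contribute $\epsilon|F(x)|^2\log n/n+o(n\log n)$.
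\item \emph{Pairs with $x(e)=\pi(e)$ whose endpoints are swapped.} They form a matching, and $\max_e\ell_e=o(\log n)$. So they contribute at most $o(n\log n)$.
\item \emph{Pairs with $x(e)\ne\pi(e)$.} Call their contribution $T'(x)$. Condition on $\pi$ and the training data. This fixes $\calL$, and the held-out entries are independent with laws $P(\cdot\mid X_e)$. With $\varphi(a,a')\triangleq\E[L(a',B_e)\mid X_e=a]$, the conditional mean of $e^{T'(x)}$ is $\prod_e\varphi(A_{\pi(e)},A_{x(e)})$, the product being over these pairs. By Lemma~\ref{lem:self}(a), this is at most $e^{9n}$ for all $x$. Markov's inequality and a union bound give $T'(x)\le10n+\log|\calL|=o(n\log n)$.
\end{itemize}
Thus $T(x)\le\epsilon|F(x)|^2\log n/n+o(n\log n)$ on $\calL$. For $x=\pi_{U^-}$ only the first sum is present, so equality holds. The maximizer therefore has $|F(x)|^2\ge|U^-|^2-o(n^2)$. \qed

\subsection{Proof of the positive parts of Theorem~\ref{thm:sparse}}

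Hold out each pair with probability $\epsilon$. Take $H^\epsilon=H\setminus R$ and $U=U(H^\epsilon)$, and put $\theta\triangleq n^{-\sqrt\gamma}$. We will use
\[
\theta=o(1),\qquad\theta^{-1}=n^{o(1)},\qquad p\le\theta^2,\qquad nq=n^{(1-\alpha)/2+o(1)},\qquad n^2qs=cn .
\]

\medskip\noindent\textbf{Step 1: choosing a time.}
Let $D_0$ be the training data. By Lemmas~\ref{lem:sparse} and~\ref{lem:entropy}, $\mathsf H(\pi_U\mid D_0)\le3\gamma n\log n$. Draw $e_1,\dots,e_k$ independently and uniformly from $R$, where $k=\lfloor\epsilon n^2/8\rfloor$. (If $R$ is empty, draw nothing.) Let $D_t$ be $D_0$ together with $(e_i,B_{e_i})_{i\le t}$. By the chain rule, some deterministic $t<k$ satisfies
\[
I(\pi_U;B_{e_{t+1}}\mid D_t,e_{t+1})=O(\gamma\log n/n).
\]
Let $R_t=R\setminus\{e_1,\dots,e_t\}$, and let $\nu_t$ be the posterior given $D_t$. Let $\Delta_e$ be the Kullback--Leibler divergence of the law of $B_e$ given $(\pi_U,D_t)$ from its law given $D_t$. Since $|R|\le n^2$,
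\begin{equation}\label{eq:area}
\E\sum_{e\in R_t}\Delta_e=O(\gamma n\log n).
\end{equation}

\medskip\noindent\textbf{Step 2: most edges inside $U$ are resolved.}
Call $e\in R_t$ \emph{active} if $X_e=1$. Given its size, $R_t$ is a uniformly random set independent of $X$, and $|R_t|\ge\epsilon n^2/4$ with high probability. Since $n^2q\gg n$, Chernoff bounds and a union bound show that, for each fixed $\delta'>0$, with high probability
\begin{equation}\label{eq:density}
\text{every set of at least $\delta'n$ vertices spans $\Omega(n^2q)$ active pairs.}
\end{equation}
For an active pair $e$, define
\[
a_e\triangleq\nu_t(\pi_e),\qquad b_e\triangleq\nu_t\{\tau:\tau_e\ne\pi_e,\ A_{\tau(e)}=1\},
\]
where $\pi_e$ is the restriction of $\pi$ to the two endpoints of $e$. As $\P\{B_e=1\mid X_e=0\}\le sp$, we have
\begin{equation}\label{eq:predict}
\P\{B_e=1\mid D_t\}\le s\,(a_e+b_e+p).
\end{equation}
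Call an active pair \emph{resolved} if $a_e\ge\theta$ and $b_e\le\theta^2$.

Averaging Lemma~\ref{lem:self}(b) over $\tau\sim\nu_t$ shows that the $b_e$ sum to at most $10n\log n$. So at most $10n\log n/\theta^2=o(n^2q)$ active pairs have $b_e>\theta^2$.

Now consider an active pair $e\subset U$ with $a_e<\theta$ and $b_e\le\theta^2$. Given $(\pi_U,D_t)$, the entry $B_e$ is $\Bern(s)$. Given $D_t$ alone, it is $\Bern(y)$ with $y\le3s\theta$, by \eqref{eq:predict}. Hence
\[
\Delta_e\ge s\log\frac sy-s\ge\tfrac12\,s\sqrt\gamma\,\log n .
\]
By \eqref{eq:area}, the expected number of such pairs is $O(\sqrt\gamma\,n/s)=o(n^2q)$. We conclude that, with high probability, all but $o(n^2q)$ active pairs inside $U$ are resolved.

\medskip\noindent\textbf{Step 3: proof of (a).}
Output the lists $\{j:\nu_t(i\mapsto j)\ge\theta\}$. Both endpoints of a resolved pair are covered. So the uncovered vertices of $U$ span only $o(n^2q)$ active pairs. By \eqref{eq:density}, there are $o(n)$ such vertices with high probability.

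\medskip\noindent\textbf{Step 4: proof of (b).}
The assignments $i\mapsto j$ with $\nu(i\mapsto j)>1/2$ form a partial matching. Let $\hat\pi$ be any permutation extending it.

If $|U|\ge\delta n$, then \eqref{eq:density} and Step 2 give $\Omega(n^2q)$ resolved pairs. Given $(\pi,D_t)$, their entries in $B$ are independent $\Bern(s)$. Hence, for a constant $c'>0$, at least $2c'n$ resolved pairs have $B_e=1$ with high probability. These pairs are edges of $H$.

Let $\mathcal E_e$ be the event that $e$ is resolved and $B_e=1$. It is determined by $(\pi_e,D_t,B_e)$ and has probability at most $c/n$. By Bayes' rule and \eqref{eq:predict}, on $\mathcal E_e$ the posterior probability $z$ of $\pi_e$ given $(D_t,B_e)$ satisfies
\[
\frac1z\le\frac{a_e+b_e+p}{a_e}\le1+2\theta .
\]
The full posterior $\nu$ is obtained by conditioning further. So, by the same change of measure as in Proposition~\ref{prop:lower},
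\[
\E\left[1/\nu(\pi_e)\mid\pi_e,D_t,B_e\right]\le1/z .
\]
Markov's inequality applied to $1/\nu(\pi_e)-1\ge0$ gives $\P\{\mathcal E_e,\ \nu(\pi_e)\le1/2\}\le2\theta c/n$. The expected number of such pairs is therefore $o(n)$. With high probability, $\hat\pi$ is then correct at both endpoints of at least $c'n$ edges of $H$.

Finally, the probability that some $\lfloor\delta'n\rfloor$ vertices span at least $c'n$ edges of $H\sim\calG(n,c/n)$ is at most $2^n(ec\delta'^2/c')^{c'n}$. This is $o(1)$ for a small enough constant $\delta'>0$. Hence the overlap of $\hat\pi$ exceeds $\delta'$ with high probability. \qed

\appendix

\section{Auxiliary Results}

In the \ER{} model,
\begin{equation}\label{eq:ellER}
\ell(1,1)=\log\frac1p,\qquad\ell(1,0)=\ell(0,1)=\log\frac{1-s}{1-q},\qquad\ell(0,0)=\log\Big(1+\frac{q(s-q)}{(1-q)^2}\Big).
\end{equation}
When $s\to0$, the second value is $O(s)$ and the third is $O(qs)$. Below, $R$ is a set of pairs, independent of $(\pi,A,B)$, that contains each pair independently with a fixed probability $\eta\in[0,1]$. The statements also apply to its complement.

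\begin{lemma}\label{lem:dense}
In the setting of Theorem~\ref{thm:dense}, \eqref{eq:assume} holds. With high probability, $\max_e\ell_e=o(\log n)$ and, uniformly in $U$,
\[
\sum_{e\in R,\ e\subset U}\ell_e=\eta\beta\,\frac{|U|^2}{n}\log n+o(n\log n).
\]
\end{lemma}

\begin{proof}
In the Gaussian model,
\[
\ell(a,b)=-\frac12\log(1-\rho^2)+\frac{2\rho ab-\rho^2(a^2+b^2)}{2(1-\rho^2)} .
\]
This has mean $(2\beta+o(1))\log n/n$ and sub-exponential norm $O(\rho)$. So $\max_e\ell_e=O(\rho\log n)$ with high probability. By Bernstein's inequality, the sum for a fixed $U$ deviates from its mean by $O(n\sqrt{\log n})$, except with probability $e^{-n}$.

In the \ER{} model, $s=n^{-1/2+o(1)}$. Put $d=\log(e/p)=o(\log n)$. By \eqref{eq:ellER}, $|\ell|\le d$ and
\[
\E\ell=ps^2\Big(\log\frac1p-1+p\Big)+O(ps^3)=(2\beta+o(1))\frac{\log n}n,\qquad
\E\ell^2=O(ps^2d^2)=O\Big(\frac{d\log n}n\Big).
\]
Bernstein's inequality gives a deviation $O(n\sqrt{d\log n})=o(n\log n)$, except with probability $e^{-n}$.

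In both cases, a union bound over the $2^n$ sets $U$ proves the display. Moreover,
\[
\E e^{\ell/\log n}\le1+\frac{\E\ell}{\log n}+O\Big(\frac{d'}{n\log n}\Big)=1+O(1/n),
\]
where $d'=1$ in the Gaussian case and $d'=d$ in the \ER{} case.
\end{proof}

\begin{lemma}\label{lem:sparse}
In the setting of Theorem~\ref{thm:sparse}, \eqref{eq:assume} holds. With probability at least $1-1/n$, uniformly in $U$,
\[
\sum_{e\in R,\ e\subset U}\ell_e=e_{H\cap R}(U)\log\frac1p+O(n).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ellER}, $\E e^{\ell/\log n}\le1+(c/n)e^{\alpha+o(1)}+O(qs)=1+O(1/n)$. With probability at least $1-1/n$, each graph has at most $n^2q$ edges. The pairs outside $H$ then contribute $O(n^2qs)=O(n)$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:self}
The following hold with high probability.
\begin{enumerate}
\item[(a)] In the setting of Theorem~\ref{thm:dense}, every injective partial map $x$ satisfies
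\[
\sum\left\{\log\varphi(A_{\pi(e)},A_{x(e)}):\ e\in R,\ e\subset\mathrm{dom}(x),\ x(e)\ne\pi(e)\right\}\le9n .
\]
\item[(b)] In the setting of Theorem~\ref{thm:sparse}, for every $\tau\in\calS_n$, at most $10n\log n$ pairs $e$ satisfy $\tau_e\ne\pi_e$ and $A_{\pi(e)}=A_{\tau(e)}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\pi$ and $R$, and fix $x$. Join the entries $\pi(e)$ and $x(e)$ of $A$ whenever they differ. The resulting multigraph has maximum degree two, so its edges split into three matchings. The terms within one matching are independent.

(a) Let $t=\log n$. We claim that $\E\varphi^t\le1+n^{-2+o(1)}$ when the two arguments of $\varphi$ are independent. In the Gaussian model, $\varphi$ is the likelihood ratio for correlation $\rho^2$, and
\[
\E\varphi^t=(1-\rho^4)^{-(t-1)/2}\big(1-(t-1)^2\rho^4\big)^{-1/2}.
\]
In the \ER{} model, $\varphi(a,a')=1+\rho^2\bar a\bar a'$, where $\bar a=(a-q)/\sqrt{q(1-q)}$ and $\rho=(s-q)/(1-q)\le s$. Thus $\varphi-1$ has mean zero and variance $\rho^4$, and is bounded by $s/p=n^{-1/2+o(1)}$. The claim follows in both cases.

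By the Chernoff bound, the sum over one matching exceeds $3n$ with probability at most $\exp(n^{o(1)}-3n\log n)$. Take a union bound over the three matchings and the at most $(n+1)^n$ partial maps.

(b) Take $x=\tau$. The count in one matching is binomial with mean at most $n^2q^2=cnp=o(n)$. It exceeds $3n\log n$ with probability at most $e^{-3n\log n}$, and we take a union bound over the three matchings and over $\tau$. At most $n/2$ further pairs have $\tau(e)=\pi(e)$ with their endpoints swapped.
\end{proof}

\end{document}
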